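\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Real}{Real}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

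\title{Counting Commuting Tuples of Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of $d$-tuples of pairwise commuting $n\times n$ matrices
over a finite field. Feit and Fine showed that this number is a polynomial in
the field size when $d=2$. We prove that polynomiality fails in general. For
every sufficiently large $n$, and for all but at most $\lfloor n^2/4\rfloor+1$
values of $d$, the count over $\mathbb F_p$ is not even polynomial on residue
classes of $p$. Polynomiality also fails for simultaneous similarity classes of
commuting tuples and for Quot schemes of points. The proof inverts a replacement
formula to isolate modules with a prescribed number of relations, and shows that
the number of such modules detects arbitrary point--line configurations
modulo $11$.
\end{abstract}

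\section{Introduction}

Counting commuting matrices links the enumeration of modules over polynomial
rings with the geometry of Quot schemes. For pairs there is a product formula,
and the known counts for longer tuples are polynomials in the field size. We
show that this pattern does not persist. We first state the counting problem
and the main result. We then introduce cores and their replacement formula, and
finally describe a congruence with point--line configurations. The proofs follow
in the same order.

\subsection{Commuting tuples and polynomiality}

Let $q$ be a prime power. Put $g_n=|\GL_n(\Fq)|$, and write $\qb{a}{b}$ for the
number of $b$-dimensional subspaces of $\Fq^a$. We set
\[
 R=\Fq[x_1,\ldots,x_d],\qquad \m=(x_1,\ldots,x_d),\qquad k=R/\m .
\]
A commuting $d$-tuple in $\Mat_n(\Fq)$ is an $R$-module structure on $\Fq^n$. A
module of finite dimension is \emph{nilpotent} if a power of $\m$ annihilates
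it. Sums over modules run over isomorphism classes of finite-dimensional modules.

\begin{definition}[Commuting counts and polynomiality]
Set
\[
 N_{n,d}(q)=\#\{(A_1,\ldots,A_d)\in\Mat_n(\Fq)^d:A_iA_j=A_jA_i
 \text{ for all }i,j\}.
\]
Let $c_{n,d}(q)$ be the number of $\GL_n(\Fq)$-orbits on these tuples under
simultaneous conjugation. Let $\Quot_{r,n,d}(q)$ be the number of submodules of
codimension $n$ in $R^r$.

A function on the primes is \emph{PORC} (polynomial on residue classes) if there
is a modulus such that, on each residue class, the function agrees with a
polynomial over $\mathbb Q$ at all but finitely many primes.
\end{definition}

\begin{example}
A commuting tuple in $\Mat_2(\Fq)$ that is not entirely scalar lies in exactly
one of the $q^2+q+1$ two-dimensional unital subalgebras. Hence
\[
 N_{2,d}(q)=q^d+(q^2+q+1)(q^{2d}-q^d).
\]
\end{example}

Feit and Fine \cite{FF} proved that $N_{n,2}(q)$ is a polynomial in $q$ for
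every $n$. The question whether their theorem extends to tuples of every length
has a negative answer.

\begin{theorem}[Failure of polynomiality]\label{thm:main}
There is an integer $n_0$ with the following property. For every $n\geq n_0$,
the function $p\mapsto N_{n,d}(p)$ is PORC for at most $\lfloor n^2/4\rfloor+1$
values of $d$. For all other $d$, in particular, $N_{n,d}(q)$ is not a
polynomial in $q$.
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item For every sufficiently large $d$ there is an $n$ such that $c_{n,d}(q)$ is
not a polynomial in the prime power $q$.
\item If $N_{n,d}$ is not PORC, then $\Quot_{r,n,d}$ is PORC for at most $n$
values of $r$.
\end{enumerate}
\end{corollary}

Bryan and Morrison \cite{BM} lifted the Feit--Fine formula to the Grothendieck
ring of varieties. By Theorem~\ref{thm:main}, the class over $\mathbb Q$ of the
variety of commuting $d$-tuples is in general not a polynomial in the class of
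the affine line.

The earlier counts known to us are all polynomial. Sharma \cite{Sharma} showed
this for $c_{n,d}(q)$ with $n\leq4$ and every $d$. The numbers $c_{n,2}(q)$ also
count similarity classes over local rings of length two \cite{PSS}, and these
classes were recently determined for $n=5$ \cite{MSV}. Polynomial formulas for
Hilbert schemes of few points in any dimension appear in \cite{GMMR}. On the
geometric side, Hilbert and Quot schemes of points are known to be badly
singular \cite{Erman,Jel,JS}. Such results describe individual strata or local
rings. They do not decide polynomiality, since the contributions of different
strata could cancel in the total. Excluding this cancellation is the main task
of the paper.

The values of $n$ and $d$ that our proof produces are extremely large. It does
not decide the case $d=3$.

\subsection{Cores and contextual replacement}

\begin{definition}[Types and cores]\label{def:core}
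For a finite-dimensional module $M$, put $U=\m M$ and $Z=\{v\in M:\m v=0\}$. The
\emph{type} of $M$ is the quadruple $(s,h,t,z)$ given by
\[
 s=\dim\frac{M}{U+Z},\quad h=\dim\frac{U}{U\cap Z},\quad
 t=\dim(U\cap Z),\quad z=\dim\frac{Z}{U\cap Z}.
\]
Let $S_{s,h,t}$ be the sum of $1/|\Aut M|$ over the modules of type $(s,h,t,0)$.

Fix spaces $V_0,H,V_2$ of dimensions $s,h,t$. A \emph{core} is a $d$-tuple of
triples of maps $a_i:V_0\to H$, $c_i:H\to H$, $b_i:H\to V_2$ such that
\begin{enumerate}
\item the operators
$\left(\begin{smallmatrix}0&0&0\\a_i&c_i&0\\0&b_i&0\end{smallmatrix}\right)$ on
$V_0\oplus H\oplus V_2$ commute;
\item the images of all the $a_i$ and $c_i$ together span $H$;
\item no nonzero vector of $H$ is killed by all the $c_i$ and $b_i$.
\end{enumerate}
Let $C_{s,h,t}$ be the number of cores. Both $S_{s,h,t}$ and $C_{s,h,t}$ depend
on $q$ and $d$.
\end{definition}

We regard $V_0$ and $V_2$ as the context in which the middle space $H$ is
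placed. Write $g_{s,h,t}=g_sg_hg_t\,q^{sh+ht+st}$ for the order of the
corresponding parabolic subgroup.

\begin{theorem}[Replacement formula]\label{thm:replacement}
For every $h\geq0$ there is a polynomial $\Gamma_h(X,Y,u)$, whose coefficients
are rational numbers depending only on $q$, such that
\begin{equation}\label{eq:gamma}
 C_{s,h,t}=\Gamma_h(q^s,q^t,q^d)\qquad\text{for all }s,t,d.
\end{equation}
It is symmetric in $X$ and $Y$ and has degree at most $h^2$ in each variable.
Moreover,
\begin{equation}\label{eq:replacement}
 \frac{q^{dst}\,C_{s,h,t}}{g_{s,h,t}}
 =\sum_{i=0}^s\sum_{j=0}^t\qb{i+j}{j}
   \frac{S_{s-i,h,t-j}}{g_{i+j}\,q^{(i+j)(s+t-i-j)}}.
\end{equation}
\end{theorem}

\begin{example}
We have $\Gamma_0=1$. For $h=1$, a core spans a line of triples $(a,c,b)$, with
either $c\neq0$, or $c=0$ and $a,b\neq0$. Thus
\[
 \Gamma_1=(u-1)\Bigl(XY+\frac{(X-1)(Y-1)}{q-1}\Bigr).
\]
\end{example}

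Theorem~\ref{thm:replacement} resembles the contextual
replacement principle of Mallahi-Karai, Ram and Salmasian \cite{MRS}. They
express the Jordan counts of a poset linearly through those of a substituted
piece, with a kernel determined by the context. In their formula for ordinal
sums, the counts are weighted by centralizer orders and an unconstrained block
contributes a power of $q$. The same features appear in \eqref{eq:replacement},
and the symmetry of $\Gamma_h$ plays the role of their invariance under order
reversal. They use replacement to show that two counts agree. We vary the
context in order to recover the inner counts from the total.

Let $\mathcal F$ be the ring of $\mathbb Q$-valued functions of a prime $q$,
where functions that differ at finitely many primes are identified. It contains
the field $\mathbb Q(q)$. Let $\cQ\subset\mathcal F$ consist of the functions
given by a rational function on each residue class for some modulus. This is a
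$\mathbb Q(q)$-subalgebra. An integer-valued function lies in $\cQ$ exactly when
it is PORC, because a rational function over $\mathbb Q$ with integer values at
infinitely many integers is a polynomial.

\begin{theorem}[Inversion]\label{thm:inversion}
If some coefficient of some $\Gamma_h$ lies outside $\cQ$, then the conclusion
of Theorem~\ref{thm:main} holds.
\end{theorem}

The proof uses commuting subspaces of nearly maximal dimension. The subspaces of
maximal dimension were found by Schur and Jacobson \cite{Jac}, and they govern
the dimension of commuting varieties for large $d$ \cite{LNS}. The separation of
a large free block from a small constrained part goes back to the enumeration of
$p$-groups and commutative algebras \cite{Sims,Poonen}. Conditions (2) and (3)
for cores are modelled on reachability and observability in linear systems theory.

\subsection{Relation counts and configurations}

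\begin{definition}[Relation counts and realizations]
For a submodule $K\subseteq\m R^3$, let $\beta(K)=\dim K/\m K$. Let
$B_{d,m,\beta}(q)$ be the number of submodules $K\subseteq\m R^3$ such that
$R^3/K$ is nilpotent of dimension $m+3$ and $\beta(K)=\beta$.

A \emph{configuration} $\mathcal C$ is a finite set of \emph{points} with a
nonempty collection of subsets called \emph{lines}, each having at least two
elements. A \emph{realization} over $\Fq$ assigns distinct points
$\lambda_P\in\mathbb P^2(\Fq)$ to the points $P$, and lines
$A_L\subset\mathbb P^2(\Fq)$ to the lines $L$, so that $\lambda_P\in A_L$ if and
only if $P\in L$. Let $\Real_{\mathcal C}(q)$ be the number of realizations.
\end{definition}

\begin{example}\label{ex:cube}
Let $\omega=\sqrt[3]2$. In the projective plane over $\mathbb Q(\omega)$, take
the points at infinity $P_0,P_1,P_\infty$ of slopes $0,1,\infty$ and the nine
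affine points
\[
 (0,0),\ (0,1),\ (1,1),\ (1,2),\ (1,\omega),\ (\omega,\omega),\
 (\omega,\omega^2),\ (\omega^2,\omega^2),\ (\omega^2,2).
\]
Take the line at infinity and the eleven lines
\[
 x=0,1,\omega,\omega^2;\qquad y=1,\omega,\omega^2,2;\qquad
 y=x,\quad y=x+1,\quad y=\omega x.
\]
Their incidences define a configuration $\mathcal C_0$, an instance of the
classical constructions of von Staudt. We show in Lemma~\ref{lem:cube} that its
realizations detect the cube roots of $2$.
\end{example}

\begin{theorem}[Configuration congruence]\label{thm:congruence}
For every configuration $\mathcal C$ there are integers $d,m,\beta$ such that
\[
 B_{d,m,\beta}(q)\equiv\Real_{\mathcal C}(q)\pmod{11}
\]
for every prime power $q$ of multiplicative order $5$ modulo $11$.
\end{theorem}

Configurations are the usual source of nonpolynomial counts \cite{BB}, and they
underlie the singularity results of \cite{Erman,Jel}. Here each point and each
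line is replaced by a large block of variables. The fixed-point congruence for
an $11$-group acting on these variables then removes every module that does not
come from a realization.

\section{The Replacement Formula}

We use one observation repeatedly. Suppose that a set of $d$-tuples in a finite
vector space is defined by a condition on the span $E$ of the tuple. Then its
cardinality is the value at $u=q^d$ of
\begin{equation}\label{eq:span}
 \sum_E\ \prod_{i=0}^{\dim E-1}(u-q^i),
\end{equation}
where $E$ runs over the subspaces satisfying the condition. The coefficients of
this polynomial do not depend on $d$, and its degree is the largest value of
$\dim E$.

A module of type $(s,h,t,z)$ has the form $M=M_0\oplus k^z$, where $M_0$ has
type $(s,h,t,0)$ and has no summand $k$. By the Krull--Schmidt theorem, $M_0$ is
unique up to isomorphism. Since $\dim\Hom(M_0,k)=s$ and $\dim\Hom(k,M_0)=t$,
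\begin{equation}\label{eq:aut}
 |\Aut M|=|\Aut M_0|\,g_z\,q^{z(s+t)}.
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $E$ be the span of the triples of a core. Then $\dim E\leq h^2$. The common
kernel of the $a_i$ has codimension at most $h^2$ in $V_0$, and the images of
the $b_i$ span a subspace of $V_2$ of dimension at most $h^2$.
\end{lemma}

\begin{proof}
View each $y=(a,c,b)\in E$ as an operator on $V_0\oplus H\oplus V_2$. All these
operators kill $V_2$. By condition (2), there are $y_1,\ldots,y_h\in E$ and
vectors $v_1,\ldots,v_h$ such that the $y_jv_j$ form a basis of $H$ modulo $V_2$.

Suppose that $yv_j\in V_2$ for all $j$. Then $y(y_jv_j)=y_j(yv_j)=0$, so $y$
kills $H\oplus V_2$. For $v\in V_0$ and $y'\in E$ we obtain $y'(av)=y(y'v)=0$.
Condition (3) gives $av=0$, and therefore $y=0$. Thus $y\mapsto(yv_j\bmod V_2)_j$
embeds $E$ in $H^h$.

By condition (3), we can choose at most $h$ elements $y_j'\in E$ with no nonzero
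common kernel on $H$. The vectors $v\in V_0$ killed by all of them form a
subspace of codimension at most $h^2$. For such a $v$ and any $y=(a,c,b)\in E$,
we have $y_j'(av)=y(y_j'v)=0$, so $av=0$. This proves the second assertion.
Transposition takes cores for $(s,h,t)$ to cores for $(t,h,s)$, and gives the
third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replacement}]
Sort the cores by the common kernel of the $a_i$ and the span of the images of
the $b_i$. By Lemma~\ref{lem:bounds},
\[
 C_{s,h,t}=\sum_{s',t'\leq h^2}\qb{s}{s'}\qb{t}{t'}C^\circ_{s',h,t'},
\]
where $C^\circ$ counts cores for which this kernel is zero and this span is the
whole space. Each $C^\circ_{s',h,t'}$ has the form \eqref{eq:span}, with degree
at most $h^2$. The two Gaussian coefficients are polynomials in $q^s$ and $q^t$
of degrees $s'$ and $t'$. This proves \eqref{eq:gamma} and the degree bounds.
Transposition gives the symmetry.

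For a module $M$ of dimension $s+h+t$, consider the flags
$Z'\subseteq U'\subseteq M$ with $\dim Z'=t$ and $\dim U'/Z'=h$ such that
\begin{equation}\label{eq:flag}
 U'=U+Z',\qquad Z'=Z\cap U'.
\end{equation}
We compute the sum over $M$ of the number of these flags divided by $|\Aut M|$.

First fix the flag $V_2\subseteq H\oplus V_2$ in $V_0\oplus H\oplus V_2$. A
module structure satisfies \eqref{eq:flag} for this flag exactly when it is a
core plus $d$ maps $V_0\to V_2$. These maps are arbitrary, since they occur in
no product of two operators. The stabilizer of the flag has order $g_{s,h,t}$,
so the sum is the left side of \eqref{eq:replacement}.

Now fix $M$. The solutions of \eqref{eq:flag} correspond to the subspaces $Z'$
with $U\cap Z\subseteq Z'\subseteq Z$. Put $j=\dim Z'/(U\cap Z)$ and
$i=\dim Z/Z'$. Then $M$ has type $(s-i,h,t-j,i+j)$, and a module of this type
has $\qb{i+j}{j}$ such flags. By \eqref{eq:aut}, the sum is the right side of
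\eqref{eq:replacement}.
\end{proof}

Put
\[
 T_{s,h,t}(u)=\frac{u^{st}\,\Gamma_h(q^s,q^t,u)}{g_{s,h,t}}.
\]
The system \eqref{eq:replacement} is unitriangular. Hence $S_{s,h,t}$ is the
value at $u=q^d$ of
\begin{equation}\label{eq:inverse}
 T_{s,h,t}(u)+\sum_{\substack{s_1\leq s,\ t_1\leq t\\ s_1+t_1<s+t}}
 \kappa_{s_1,t_1}^{s,t}(q)\,T_{s_1,h,t_1}(u),
\end{equation}
for certain $\kappa_{s_1,t_1}^{s,t}\in\mathbb Q(q)$ that do not depend on $d$.

\section{Inversion}

By \eqref{eq:span}, $N_{n,d}(q)/g_n$ is the value at $u=q^d$ of a polynomial
$\mathcal N_n(u)$. A commutative subalgebra of $\Mat_n$ has dimension at most
$\lfloor n^2/4\rfloor+1$ \cite{Jac}, so this number bounds the degree of
$\mathcal N_n$. We begin by describing its top coefficients.

For a commuting tuple $A$ and $\alpha\in\Fq^d$, let $h(A-\alpha)$ be the second
entry of the type of the module defined by the matrices $A_i-\alpha_iI$.

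\begin{lemma}\label{lem:stability}
If $h(A-\alpha)>n/10$ for every $\alpha\in\Fq^d$, then the span of $A$ has
dimension at most $n^2/4-n^2/800+n$.
\end{lemma}

\begin{proof}
First consider a nilpotent module of dimension $n$ and type $(s,h,t,z)$, over
any field. An element of $\m$ kills $Z$, and its action is determined by its
values on $s$ vectors that generate the module together with $Z$. These values
lie in $U$. So the image of $\m$ in the endomorphism algebra has dimension at
most $s(h+t)$. By transposition, it also has dimension at most $t(h+s)$. With
$\mu=\min(s,t)\leq(n-h)/2$, the dimension is therefore at most
\[
 \mu(n-\mu)\leq(n^2-h^2)/4 .
\]

In general, extend scalars to $\overline{\mathbb F}_q$ and decompose the module
into joint generalized eigenspaces, of dimensions $n_1\geq n_2\geq\cdots$. Let
$h_j$ be the invariant $h$ of the $j$th one, after its eigenvalue has been
translated to zero. The span of $A$ has dimension at most
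\[
 n+\frac14\sum_j(n_j^2-h_j^2).
\]
If $n_1\leq n/2$, the sum over $j$ is at most $n^2/2$. If $n_1>n/2$, the first
eigenvalue $\alpha$ is Galois invariant, and $h(A-\alpha)=h_1+n-n_1$. In that
case
\[
 n^2-\sum_j(n_j^2-h_j^2)\geq h_1^2+2n_1(n-n_1)\geq h_1^2+(n-n_1)^2
 \geq\frac{h(A-\alpha)^2}{2}>\frac{n^2}{200}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:top}
There are $\rho_{s,h,t}\in\mathbb Q(q)$, depending also on $n$ and equal to $1$
when $s+h+t=n$, such that
\[
 \mathcal N_n(u)=u\sum_{h\leq n/10}\ \sum_{s+t\leq n-h}
 \rho_{s,h,t}\,T_{s,h,t}(u)+\mathcal E_n(u),
\]
where $\deg\mathcal E_n\leq n^2/4-n^2/800+n$.
\end{lemma}

\begin{proof}
If $h(A-\alpha)\leq n/10$, then the generalized eigenspace of $\alpha$ has
dimension at least $9n/10$. So $\alpha$ is unique. The tuples admitting such an
$\alpha$ form $q^d$ disjoint translates of the set with $\alpha=0$. By
\eqref{eq:aut}, their number divided by $g_n$ is
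\[
 q^d\sum_{h\leq n/10}\ \sum_{s+t+z=n-h}\frac{S_{s,h,t}}{g_z\,q^{z(s+t)}}.
\]
Substituting \eqref{eq:inverse} gives the main term. The existence of $\alpha$
is a property of the algebra generated by $A$, and hence of the span of $A$. The
remaining tuples are therefore counted by \eqref{eq:span}, and
Lemma~\ref{lem:stability} bounds the degree. The resulting identity holds at
$u=q^d$ for every $d$, so it is an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
Let $h$ be the least index for which $\Gamma_h$ has a coefficient outside $\cQ$.
Say that this coefficient occurs in the coefficient of $u^j$, where
$0\leq j\leq h^2$. Choose a $\mathbb Q(q)$-linear map
$\varphi:\mathcal F\to\mathbb Q(q)$ that vanishes on $\cQ$ but not on this
coefficient. Apply $\varphi$ coefficientwise to $[u^j]\Gamma_h$. The result is a
nonzero polynomial $\gamma\in\mathbb Q(q)[X,Y]$ of degree at most $h^2$ in each
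variable.

Let $\delta$ be an integer with
\[
 h^2+2\leq\delta\leq5h^2+3,\qquad\delta\equiv n-h\pmod2.
\]
For each $n$ there are $2h^2+1$ such integers. Put $s=(n-h-\delta)/2$ and
$t=s+\delta$. As $n\to\infty$,
\[
 st=\frac{n^2}{4}-\frac{hn}{2}+O(1).
\]
We apply $\varphi$ to the coefficient of $u^{st+j+1}$ in Lemma~\ref{lem:top},
for $n$ large in terms of $h$. The term $\mathcal E_n$ does not contribute. The
polynomial $T_{s_1,h_1,t_1}$ involves only exponents between $s_1t_1$ and
$s_1t_1+h_1^2$, and there are four cases.
\begin{enumerate}
\item If $h_1<h$, its coefficients lie in $\cQ$ and are killed by $\varphi$.
\item If $h<h_1\leq n/10$, its degree is at most $(n-h_1)^2/4+h_1^2$. This bound
decreases with $h_1$ on the given range, so it is at most
$n^2/4-(h+1)n/2+O(1)<st$.
\item If $h_1=h$ and $s_1+t_1<n-h$, its degree is at most
$(n-h-1)^2/4+h^2<st$.
\item If $h_1=h$ and $s_1+t_1=n-h$, then
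$s_1t_1-st=(\delta^2-(t_1-s_1)^2)/4$. Unless $\{s_1,t_1\}=\{s,t\}$, this has
absolute value at least $\delta-1>h^2$, and the exponent $st+j$ does not occur.
\end{enumerate}
Only $T_{s,h,t}$ and $T_{t,h,s}$ remain, and they are equal. Thus
\begin{equation}\label{eq:extract}
 \varphi\bigl([u^{st+j+1}]\mathcal N_n\bigr)
 =\frac{2\,\gamma(q^s,q^t)}{g_{s,h,t}}.
\end{equation}

Suppose that $n$ is large and $\mathcal N_n\in\cQ[u]$. By \eqref{eq:extract},
the Laurent polynomial $\gamma(X,q^{n-h}/X)$ has $2h^2+1$ distinct nonzero roots
in $\mathbb Q(q)$. Its exponents lie between $-h^2$ and $h^2$, so it is zero.
Hence $XY-q^{n-h}$ divides $\gamma$. This can happen for only finitely many $n$.
We conclude that $\mathcal N_n\notin\cQ[u]$ for all sufficiently large $n$.

Finally, if $N_{n,d}$ is PORC for $\lfloor n^2/4\rfloor+2$ values of $d$, then
Lagrange interpolation at the points $u=q^d$ gives $\mathcal N_n\in\cQ[u]$.
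\end{proof}

\section{The Configuration Congruence}

Fix $q$ of order $5$ modulo $11$. Put $F=\mathbb F_{q^5}$, which is generated
over $\Fq$ by the group $\mu_{11}$ of eleventh roots of unity. Let $V=\Fq^3$.

\subsection{Blocks of variables}

List the lines and points of $\mathcal C$ in one sequence, with all lines first.
Attach to them integers $D_i=5\cdot11^{a_i}$ such that
\[
 D_1=55,\qquad D_i\geq100(D_1+\cdots+D_{i-1})^2\quad(i>1).
\]
These can be chosen independently of $q$. Distinct subsets of the $D_i$ have
distinct sums.

Let $W_i$ be the space of functions $\mathbb Z/11^{a_i}\to F$. It has dimension
$D_i$ over $\Fq$. The wreath product $G_i=\mu_{11}\wr(\mathbb Z/11^{a_i})$ acts
on it by coordinatewise multiplication and translation. Since $11\nmid q$,
representations of products of the $G_i$ over $\Fq$ are semisimple.

\begin{lemma}\label{lem:blocks}
The $\Fq[G_i]$-module $W_i$ is irreducible with endomorphism field $F$. Every
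nonzero subquotient of $W_i\otimes_{\Fq}W_i$ has dimension at least $D_i/5$.
\end{lemma}

\begin{proof}
Over $\overline{\mathbb F}_q$, the module $W_i$ splits into five summands
$W_i^\sigma$, indexed by the embeddings $\sigma$ of $F$. The weights of the base
group are the characters $(\zeta_v)_v\mapsto\zeta_v^{q^j}$, for
$v\in\mathbb Z/11^{a_i}$ and $0\leq j<5$. They are distinct. Translations permute
the weights of each summand transitively, and Frobenius permutes the summands
cyclically. This proves the first assertion.

Since $q$ has odd order, $q^j+q^{j'}\not\equiv0\pmod{11}$. Every weight of the
tensor square is therefore supported on one or two positions $v$. A group of odd
order acts freely by translation on its subsets of size one or two. So every
orbit of weights has $11^{a_i}$ elements.
\end{proof}

Consider an initial segment of the sequence. Let $W$ be the direct sum of its
spaces $W_j$, let $G$ be the product of its groups $G_j$, and identify $R$ with
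$\Sym W$. The group $G$ acts on $R^3=R\otimes V$, trivially on $V$. We call
$K\subseteq\m R^3$ \emph{stable} if it is a $G$-invariant submodule and
$M=R^3/K$ is nilpotent. In that case $\m M/\m^2M$ is an equivariant quotient of
$W\otimes V$. By Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:tableau}
 \m M/\m^2M=\bigoplus_jW_j\otimes_FA_j^*
\end{equation}
for unique $F$-subspaces $A_j=A_j(K)$ of $F\otimes V^*$.

We also have $K/\m K=\operatorname{Tor}_1^R(M,k)$, so the Koszul complex gives
\begin{equation}\label{eq:koszul}
 \beta(K)\leq\dim W\cdot\dim M.
\end{equation}

\subsection{Removing the last block}

Write $W=W'\oplus W_i$, where $i>1$ is the last index of the segment. Primes
denote objects attached to the shorter segment. Put $D=D_i$ and $d'=\dim W'$,
so that $D\geq100d'^2$.

\begin{proposition}\label{prop:peel}
Let $0\leq m'\leq2d'$. The stable submodules $K$ with $\dim\m M=m'+D$ and
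$\beta(K)>D^2/2$ correspond bijectively to the pairs $(K',\lambda)$, where $K'$
is stable with $\dim\m'M'=m'$ and $\lambda$ is an $\Fq$-point of
$\mathbb P(V^*)$. Under this bijection, $A_j(K)=A_j(K')$ for $j<i$, the space
$A_i(K)$ is spanned by $\lambda$, and
\begin{equation}\label{eq:beta}
 \beta(K)=\beta(K')
 +D\Bigl(2+\sum_{\substack{j<i\\ \lambda\in A_j(K')}}D_j\Bigr)
 +\frac{D(D+1)}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be stable with $\dim\m M=m'+D$. Then $\dim M\leq D+3d'$. If $W_iM=0$,
then $K$ is generated by $W_i\otimes V$ and the relations of $M$ over $R'$. By
\eqref{eq:koszul},
\[
 \beta(K)\leq3D+d'(D+3d')<D^2/2.
\]
We may therefore assume that $W_iM\neq0$.

\emph{The structure of $M$.} Put $M'=M/W_iM=(R')^3/K'$. The group $G_i$ acts
trivially on $M'$. The space $W_iM/W_i^2M$ is nonzero by nilpotence, and it is
a quotient of $W_i\otimes M'$. It is thus a sum of copies of $W_i$. There is
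exactly one copy, because $\dim M<2D$. It follows that
$\dim W_i^2M\leq3d'<D/5$. But $W_i^2M/W_i^3M$ is a quotient of
$W_i\otimes W_i\otimes M'$, so it vanishes by Lemma~\ref{lem:blocks}. Nilpotence
gives $W_i^2M=0$.

We now have $M=M^{G_i}\oplus W_iM$, with $M^{G_i}\cong M'$ and $W_iM\cong W_i$.
In particular $\dim\m'M'=m'$. The elements of $W'$ act on the irreducible module
$W_iM$ by nilpotent $G_i$-endomorphisms, and hence by zero. By commutativity,
$W_i$ kills $\m'M'$. The action of $W_i$ is therefore a nonzero $G_i$-map
$W_i\otimes V\to W_i$. Up to automorphisms of the target, this is an $F$-point
$\lambda$ of $\mathbb P(V^*)$.

Conversely, a stable $K'$ and an $F$-point $\lambda$ define a module
$M'\oplus W_i$ in this way, and hence a stable $K$. The two constructions are
inverse to each other. The assertions about the $A_j$ follow from the
construction.

\emph{The number of relations.} The submodule $K$ is graded by degree in $W_i$.
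Its part $K_0$ is $K'$. Its part $K_1$ is the kernel of
$W_i\otimes(R')^3\to W_i$. In higher degrees it is all of $R^3$. We compute
$K/\m K$ degree by degree. Degree zero contributes $\beta(K')$, and degrees at
least three contribute nothing.

In degree one, let $M'_\lambda$ be the kernel of the map $F\otimes M'\to F$
induced by $\lambda$. Then $K_1/(W_i\otimes K')=W_i\otimes_FM'_\lambda$. The
contribution is $D\dim_F(M'_\lambda/\m'M'_\lambda)$. This equals $D(2+r)$, where
$r$ is the dimension over $F$ of the cokernel of
\[
 W'\otimes\ker\lambda\longrightarrow F\otimes(\m'M'/\m'^2M').
\]
Here $\ker\lambda$ is a plane in $F\otimes V$, so $0\leq r\leq d'$. If $\lambda$
is defined over $\Fq$, we can compute the cokernel over $\Fq$ by
\eqref{eq:tableau}. Its $j$th summand is $W_j\otimes_F(A_j\cap F\lambda)^*$.
Hence $r$ is the sum of the $D_j$ with $\lambda\in A_j$.

In degree two we obtain the quotient of $\Sym^2W_i\otimes V$ by
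$W_i\cdot\ker(W_i\otimes V\to W_i)$. After extension of scalars to
$\overline{\mathbb F}_q$, it becomes
\[
 \bigoplus_{\{\sigma,\tau\}}W_i^\sigma W_i^\tau\otimes
 \frac{\overline{\mathbb F}_q\otimes V}{\ker\lambda^\sigma+\ker\lambda^\tau},
\]
where the sum is over unordered pairs of embeddings, possibly equal. If
$\lambda$ is defined over $\Fq$, the dimension is $D(D+1)/2$. This proves
\eqref{eq:beta}, which in turn gives $\beta(K)>D^2/2$.

If $\lambda$ is not defined over $\Fq$, its five conjugates are distinct. Only
the terms with $\sigma=\tau$ survive, and the dimension is $D(D+5)/10$. Since
$\beta(K')\leq3d'^2$ by \eqref{eq:koszul}, we then have
\[
 \beta(K)\leq3d'^2+D(2+d')+D(D+5)/10<D^2/2.\qedhere
\]
\end{proof}

\subsection{The fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Write $D_L$ and $D_P$ for the integers attached to a line $L$ and a point $P$.
Put
\begin{align*}
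 d&=\sum_LD_L+\sum_PD_P,\qquad m=2\sum_LD_L+\sum_PD_P,\\
 \beta_0&=\sum_L(D_L^2+2D_L)+\sum_{L<L'}D_LD_{L'},\\
 \beta&=\beta_0+\sum_P\Bigl(D_P\Bigl(2+\sum_{L\ni P}D_L\Bigr)
        +\frac{D_P(D_P+1)}{2}\Bigr).
\end{align*}
Use the whole sequence to define $W$ and $G$. The $11$-group $G$ acts on the set
counted by $B_{d,m,\beta}(q)$. Modulo $11$, the size of this set equals the
number of its stable elements. We show that these correspond to the realizations
of $\mathcal C$ in $\mathbb P(V^*)$.

Let $K$ be a stable element, and let $P$ be the last point. Since
$\beta>D_P^2/2$, Proposition~\ref{prop:peel} gives a pair $(K',\lambda_P)$. Let
$\beta'$ be the expression for $\beta$ with the term of $P$ omitted. Then
$\beta'\leq d'^2+3d'<D_P$, and also $\beta(K')\leq3d'^2<D_P$. Comparing
\eqref{eq:beta} with the definition of $\beta$ yields
\[
 \beta(K')=\beta',\qquad
 \sum_{\substack{j<P\\ \lambda_P\in A_j}}D_j=\sum_{L\ni P}D_L.
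\]
Distinct subsets have distinct sums. Thus $\lambda_P\in A_L$ if and only if
$P\in L$, and $\lambda_P\notin A_{P'}$ for every earlier point $P'$.

Repeat this for each point, in decreasing order. We obtain distinct $\Fq$-points
$\lambda_P$ and a stable $K''$ in the variables of the lines. Its quotient $M''$
satisfies $\dim\m''M''=2\sum_LD_L$. Each $A_L$ contains two distinct points
$\lambda_P$, so it has dimension at least two. By \eqref{eq:tableau}, each $A_L$
has dimension exactly two and $\m''^2M''=0$. Hence $A_L$ is the line spanned by
its points $\lambda_P$. We have found a realization, and it determines $K''$ and
therefore $K$.

Conversely, take a realization, with its lines viewed as two-dimensional
subspaces $A_L\subset V^*$. They are pairwise distinct. Define
\[
 M''=V\oplus\bigoplus_LW_L\otimes_{\Fq}A_L^*,\qquad \m''^2M''=0.
\]
This module has $\sum_LD_L$ minimal relations of degree one. In degree two, each
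line $L$ contributes $2\dim\Sym^2W_L=D_L^2+D_L$ relations, and each pair $L<L'$
contributes $D_LD_{L'}\dim(A_L\cap A_{L'})=D_LD_{L'}$. There are none in higher
degrees. So $\beta(K'')=\beta_0$. Adding the points in increasing order by
Proposition~\ref{prop:peel} gives a stable $K$ with the required values of $m$
and $\beta$.
\end{proof}

\section{Failure of Polynomiality}

\begin{lemma}\label{lem:cube}
For every sufficiently large prime $p$,
\[
 \Real_{\mathcal C_0}(p)=|\PGL_3(\mathbb F_p)|\cdot
 \#\{w\in\mathbb F_p:w^3=2\}.
\]
\end{lemma}

\begin{proof}
We name points and lines as in Example~\ref{ex:cube}. In any realization, no
three of $P_0,P_\infty,(0,0),(1,1)$ are collinear. This follows from their
incidences and non-incidences with the line at infinity and the lines $x=0$ and
$y=1$. A unique projective transformation moves these four points to their
standard positions.

Joins and intersections then place $P_1$, $(0,1)$ and $(1,2)$ in their standard
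positions as well. The point named $(1,\omega)$ becomes $(1,w)$ for some
$w\in\mathbb F_p$. Each remaining point lies on a horizontal or vertical line
through its predecessor, and on the line joining the origin to $(1,1)$ or to
$(1,w)$. These points are therefore, in turn,
\[
 (w,w),\qquad(w,w^2),\qquad(w^2,w^2),\qquad(w^2,w^3).
\]
The last one is collinear with $P_0$ and $(1,2)$, so $w^3=2$. The realization is
determined by $w$.

Conversely, a root $w$ defines a homomorphism $\mathbb Z[\omega]\to\mathbb F_p$,
which preserves incidences. Distinctness and non-incidence are expressed by the
nonvanishing of finitely many elements of $\mathbb Z[\omega]$. They are
preserved whenever $p$ divides none of the norms of these elements.
\end{proof}

\begin{proposition}\label{prop:relations}
If all coefficients of all the $\Gamma_h$ lie in $\cQ$, then
$B_{d,m,\beta}\in\cQ$ for all $d,m,\beta$.
\end{proposition}

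\begin{proof}
Fix $d$. By \eqref{eq:inverse}, every $S_{s,h,t}$ lies in $\cQ$. Let
$S^0_{s,h,t}$ be the same sum restricted to nilpotent modules. Every module is
canonically the direct sum of a nilpotent module and a module of type
$(0,j,0,0)$, and there are no nonzero maps between the two summands. Hence
\[
 S_{s,h,t}=\sum_{j=0}^hS^0_{s,h-j,t}\,S_{0,j,0}.
\]
Since $S_{0,0,0}=1$, induction on $h$ gives $S^0_{s,h,t}\in\cQ$.

Let $Y_{m,t}$ count the submodules $K\subseteq\m R^3$ for which $M=R^3/K$ is
nilpotent of dimension $m+3$ and $\dim(U\cap Z)=t$. By Nakayama's lemma, there
are $g_3q^{3m}$ surjections from $R^3$ onto such a module. By \eqref{eq:aut},
\[
 Y_{m,t}=g_3\,q^{3m}\sum_{s+z=3}\frac{S^0_{s,m-t,t}}{g_z\,q^{z(s+t)}}\in\cQ.
\]

Now count the pairs $K_1\subseteq K\subseteq\m R^3$ such that $R^3/K$ is
nilpotent of dimension $m+3$, $\m K\subseteq K_1$, and $\dim K/K_1=j$. Given
$K$, we choose a subspace of codimension $j$ in $K/\m K$. Given $K_1$, we choose
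a subspace of dimension $j$ in the space $U\cap Z$ of the module $R^3/K_1$. Thus
\[
 \sum_\beta\qb{\beta}{j}B_{d,m,\beta}=\sum_t\qb{t}{j}Y_{m+j,t}\in\cQ.
\]
By \eqref{eq:koszul}, only the values $\beta\leq d(m+3)$ occur. Descending
induction on $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d,m,\beta$ from Theorem~\ref{thm:congruence} for $\mathcal C_0$. By
Theorem~\ref{thm:inversion} and Proposition~\ref{prop:relations}, it suffices to
show that $B_{d,m,\beta}$ is not PORC.

Suppose that it is PORC. Enlarge the modulus to a multiple $e$ of $33$, chosen
so that it is also divisible by $11$ times the denominators of the representing
polynomials. Then $B_{d,m,\beta}(p)$ is constant modulo $11$ for large primes
$p$ in each class modulo $e$. Choose an invertible class that is congruent to
$1$ modulo $3$ and to $3$ modulo $11$. Its primes have order $5$ modulo $11$,
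and $11$ does not divide
\[
 |\PGL_3(\mathbb F_p)|=p^3(p^2-1)(p^3-1).
\]

The field $\mathbb Q(\sqrt[3]2)$ lies in no abelian extension of $\mathbb Q$, so
$\mathbb Q(\zeta_e,\sqrt[3]2)$ has degree three over $\mathbb Q(\zeta_e)$. By the
Chebotarev density theorem, our class contains infinitely many primes for which
$2$ has no cube root, and infinitely many for which it has three. By
Theorem~\ref{thm:congruence} and Lemma~\ref{lem:cube}, $B_{d,m,\beta}(p)$ is
divisible by $11$ for large primes of the first kind, and not for large primes
of the second kind. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) For all sufficiently large $d$, the function $N_{n_0,d+1}$ is not PORC. Fix
such a $d$. Let $I_{n,j}(q)$ count the indecomposable $R$-modules of dimension
$n$ whose endomorphism ring has residue field $\mathbb F_{q^j}$. They correspond
to Galois orbits of size $j$ of absolutely indecomposable modules of dimension
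$n/j$, as in \cite{Kac}. Therefore $I_{n,j}=0$ unless $j\mid n$, and in that case
\[
 I_{n,j}(q)=\frac1j\sum_{i\mid j}\mu(j/i)\,I_{n/j,1}(q^i),
\]
where $\mu$ is the M\"obius function. We have
$N_{n,d+1}/g_n=\sum_{\dim M=n}|\End M|/|\Aut M|$, and the ratio
$|\End M|/|\Aut M|$ depends only on the semisimple quotient of $\End M$. The
Krull--Schmidt theorem gives
\begin{align*}
 \sum_nc_{n,d}(q)\,y^n&=\prod_{n,j}(1-y^n)^{-I_{n,j}(q)},\\
 \sum_n\frac{N_{n,d+1}(q)}{g_n}\,y^n&=\prod_{n,j}
 \Bigl(\sum_{a\geq0}\frac{q^{ja^2}y^{na}}{|\GL_a(\mathbb F_{q^j})|}
 \Bigr)^{I_{n,j}(q)}.
\end{align*}
Suppose that $c_{n,d}$ is a polynomial for every $n\leq n_0$. The first identity
and induction on $n$ show that $I_{n,j}$ is a polynomial for $n\leq n_0$. The
second identity then puts $N_{n_0,d+1}$ in $\mathbb Q(q)$, a contradiction.

(2) By M\"obius inversion in the lattice of submodules, the number of
surjections from $R^r$ onto a module $M$ of dimension $n$ is a monic polynomial
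of degree $n$ in $q^r$. Divide by $|\Aut M|$ and sum over $M$. This shows that
$\Quot_{r,n,d}(q)$ is a polynomial of degree $n$ in $q^r$, with coefficients
independent of $r$ and with leading coefficient $N_{n,d}(q)/g_n$. If it were PORC
for $n+1$ values of $r$, interpolation would give $N_{n,d}\in\cQ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P. Belkale and P. Brosnan. Matroids, motives, and a conjecture of
Kontsevich. \emph{Duke Math. J.} 116 (2003).

\bibitem{BM} J. Bryan and A. Morrison. Motivic classes of commuting varieties via
power structures. \emph{J. Algebraic Geom.} 24 (2015).

\bibitem{Erman} D. Erman. Murphy's law for Hilbert function strata in the Hilbert
scheme of points. \emph{Math. Res. Lett.} 19 (2012).

\bibitem{FF} W. Feit and N. J. Fine. Pairs of commuting matrices over a finite
field. \emph{Duke Math. J.} 27 (1960).

\bibitem{GMMR} M. Graffeo, S. Monavari, R. Moschetti, and A. T. Ricolfi. The
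motive of the Hilbert scheme of points in all dimensions. Preprint, 2024.

\bibitem{Jac} N. Jacobson. Schur's theorems on commutative matrices.
\emph{Bull. Amer. Math. Soc.} 50 (1944).

\bibitem{Jel} J. Jelisiejew. Pathologies on the Hilbert scheme of points.
\emph{Invent. Math.} 220 (2020).

\bibitem{JS} J. Jelisiejew and K. \v{S}ivic. Components and singularities of Quot
schemes and varieties of commuting matrices. \emph{J. Reine Angew. Math.} 788
(2022).

\bibitem{Kac} V. G. Kac. Root systems, representations of quivers and invariant
theory. In \emph{Invariant Theory}, Lecture Notes in Math. 996, Springer, 1983.

\bibitem{LNS} P. D. Levy, N. V. Ngo, and K. \v{S}ivic. Commuting varieties and
cohomological complexity theory. \emph{J. Lond. Math. Soc.} 106 (2022).

\bibitem{MRS} K. Mallahi-Karai, S. Ram, and H. Salmasian. Counting matrices of
prescribed Jordan type in incidence algebras. arXiv:2611.21451, 2026.

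\bibitem{MSV} H. Mukherjee, G. Sachdeva, and A. Varghese. Similarity classes of
$5\times5$ matrices over local rings of length two. arXiv:2611.32387, 2026.

\bibitem{Poonen} B. Poonen. The moduli space of commutative algebras of finite
rank. \emph{J. Eur. Math. Soc.} 10 (2008).

\bibitem{PSS} A. Prasad, P. Singla, and S. Spallone. Similarity of matrices over
local rings of length two. \emph{Indiana Univ. Math. J.} 64 (2015).

\bibitem{Sharma} U. B. Sharma. Simultaneous similarity classes of commuting
matrices over a finite field. \emph{Linear Algebra Appl.} 501 (2016).

\bibitem{Sims} C. C. Sims. Enumerating $p$-groups. \emph{Proc. London Math. Soc.}
(3) 15 (1965).

\end{thebibliography}

\section*{AI disclosure}

The arguments and text of this paper were produced by an AI system. The proofs
use no machine computation and have not been independently refereed.

\end{document}
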